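\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Stabilization of Damped Waves on Surfaces with Measurable Dampings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burq and G\'erard conjectured that a bounded measurable damping strongly stabilizes the wave equation on a compact manifold as soon as its averages over thin geodesic tubes are bounded from below. On every smooth compact surface, and with no regularity assumption on the damping, we prove that their condition gives the required observability estimate up to a power of the logarithm of the frequency. The energy then decays like $\exp(-ct^\alpha)$ for data with any amount of extra Sobolev regularity. The main step is a lower bound for quasimodes: outside a set of small classical mass, $|u|^2$ is at least its classical density divided by a power of the logarithm. We do not remove the logarithm, so the conjecture itself is not settled.
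\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Stabilization Problem and Main Results}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold without boundary, and let $0\le a\in L^\infty(M)$. We study the damped wave equation
\begin{equation}\label{eq:dw}
(\partial_t^2-\Delta+a\partial_t)u=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1(M)\times L^2(M),
\end{equation}
whose energy $E(u,t)=\frac12\|\nabla u(t)\|^2+\frac12\|\partial_tu(t)\|^2$ is non-increasing. Norms without a subscript are $L^2$ norms. The damping \emph{strongly stabilizes} \eqref{eq:dw} if $E(u,t)\le Ce^{-ct}E(u,0)$ for all solutions.

For continuous $a$, this happens exactly when every geodesic meets $\{a>0\}$, by Rauch--Taylor \cite{RT} and Bardos--Lebeau--Rauch \cite{BLR}. Discontinuous dampings behave differently. Lebeau observed that the indicator function of an open hemisphere is strongly stabilizing, although it vanishes on the equator. Zhu \cite{Zhu} proved the same for Zoll surfaces of revolution, and recorded the problem of finding a criterion valid for all $a\in L^\infty(M)$. Burq and G\'erard \cite{BG} proposed the following one.

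\begin{defn}
The damping $a$ satisfies the \emph{generalized geometric control condition} (GGCC) if, for some $T>0$,
\[
\liminf_{\epsilon\to0}\ \inf_\gamma\ \fint_{\cT_{\gamma,\epsilon}}a>0 .
\]
Here $\gamma$ runs over the geodesic segments of length $T$, and $\cT_{\gamma,\epsilon}$ is the $\epsilon$-neighborhood of $\gamma$.
\end{defn}

They proved that GGCC is necessary for strong stabilization and conjectured that it is sufficient. By \cite[Appendix]{BG}, this amounts to proving, for large $\lambda$,
\begin{equation}\label{eq:conj}
\|u\|\le C\big(\|a^{1/2}u\|+\lambda^{-1}\|(\Delta+\lambda^2)u\|\big),\qquad u\in H^2(M).
\end{equation}
The conjecture is proved in \cite{BG} for polygonal dampings on $\T^2$. Rouveyrol \cite{Ro} gave a sufficient condition for polyhedral dampings on higher dimensional tori. Jaye and Sethi \cite{JS} obtained uniform estimates on $\T^2$ under GGCC and a Sobolev regularity assumption. Related uncertainty principles for neighborhoods of control sets are due to Green, Jaye and Mitkovski \cite{GJM}.

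For a damping which is merely measurable, the decay rates we know of in the literature make no use of GGCC. They are logarithmic on a general manifold \cite{BM}, and $E(u,t)^{1/2}=O(t^{-1/2})$ on $\T^2$ \cite{AL,BZ}, for data in $H^2\times H^1$. The difficulty is that $a$ may oscillate at every scale down to the wavelength, so that it could sit precisely where a wave interferes destructively.

Our first result is \eqref{eq:conj} with a logarithmic loss, on an arbitrary surface. It uses the control condition at the single scale $\lambda^{-1/2}$, and its constants are uniform in $a$.

\begin{thm}\label{thm:obs}
Let $\dim M=2$ and $T,c_0>0$. There are $\kappa,\lambda_0,C>0$ with the following property. Let $\lambda\ge\lambda_0$, and let $a:M\to[0,1]$ be a measurable function such that
\begin{equation}\label{eq:tc}
\int_0^T\Big(\fint_{B(\gamma(t),\lambda^{-1/2})}a\Big)\,dt\ge c_0
\end{equation}
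for every unit speed geodesic $\gamma$. Then, for all $u\in H^2(M)$,
\begin{equation}\label{eq:obs}
\|u\|\le C(\log\lambda)^{\kappa}\big(\|a^{1/2}u\|+\lambda^{-1}\|(\Delta+\lambda^2)u\|\big).
\end{equation}
\end{thm}

\begin{thm}\label{thm:decay}
Let $\dim M=2$, and let $0\le a\in L^\infty(M)$ satisfy GGCC. Then, for some $\kappa>0$ and all large $\lambda$,
\begin{equation}\label{eq:res}
\|(-\Delta-\lambda^2+i\lambda a)^{-1}\|_{L^2\to L^2}\le C\lambda^{-1}(\log\lambda)^{2\kappa}.
\end{equation}
Put $\alpha=1/(2\kappa+1)$. For every $s>0$ there are $C_s,c_s>0$ such that the solutions of \eqref{eq:dw} satisfy
\begin{equation}\label{eq:decay}
E(u,t)\le C_s\,e^{-c_st^{\alpha}}\,\|(u_0,u_1)\|_{H^{1+s}\times H^s}^2,\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{thm:obs} applies in particular to eigenfunctions, and to the indicator function of a set $\omega$ which depends on $\lambda$. If $\omega$ satisfies \eqref{eq:tc}, then every normalized eigenfunction of frequency $\lambda$ has mass at least $c(\log\lambda)^{-2\kappa}$ in $\omega$.
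\end{rem}

\begin{rem}
The conjecture corresponds to $\kappa=0$, and our argument does not reach it. It passes through a Nikodym maximal inequality, in which Besicovitch sets force a logarithm. It is also restricted to surfaces, since it relies on a balance between Lemma \ref{lem:tubes} and \eqref{eq:G} that is particular to dimension two.
\end{rem}

\subsection{A Model Computation on $\Sp^2$}

Let $u$ be a spherical harmonic of degree $n$. On the equator, $u=\sum_{|k|\le n}c_ke^{ik\phi}$, where $c_n$ is the coefficient in $u$ of the Gaussian beam $(x_1+ix_2)^n$. The function $e^{-in\phi}u$ is a polynomial in $e^{-i\phi}$ with constant term $c_n$. Jensen's inequality gives
\[
\log|c_n|\le\frac1{2\pi}\int_0^{2\pi}\log|u|\,d\phi .
\]
So if $u$ is very small on a fixed proportion of a great circle, however irregular that subset is, the beam along this circle is small.

This observation alone loses a power of $n$. About $n^{1/2}$ beams may pass through each point, and each of them may be much smaller than their sum. We have to show that a sum of many small beams cannot avoid the damping either.

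\subsection{Strategy of Proof}

The proof of Theorem \ref{thm:obs} has four steps.

\smallskip\noindent\textbf{Step 1.}
We decompose a quasimode $u$ into wave packets of length $y$ and width $(y/\lambda)^{1/2}$, for every $y$ between the wavelength and a constant $y_0$. This gives densities $W(\cdot,y)$ on the unit tangent bundle. Their variation in $y$ and along the geodesic flow is a divergence in the transversal variables, up to small errors. The coarsest density defines a \emph{classical density} $\sigma$ on $M$, and \eqref{eq:tc} gives $\int a\sigma\ge c$. It remains to show that $|u|^2$ is rarely much smaller than $\sigma$.

\smallskip\noindent\textbf{Step 2.}
We extend the computation on $\Sp^2$ to all surfaces and all scales. If $u$ is very small on a set $\Omega$, then every packet whose tube is filled by $\Omega$ in proportion at least $\delta$ is small.

\smallskip\noindent\textbf{Step 3.}
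Let $g_y$ be the proportion of $\Omega$ in the tubes of length $y$. We follow the quantity
\[
\int(g_y-\delta)_+\,W(\cdot,y)
\]
from $y_0$ down to nearly the wavelength. Averaging along the flow has a favorable sign, by convexity. Every other main term is a product of the transversal variation of $g_y$ with a packet that is small by Step 2. An $L^2$ estimate for the X-ray transform controls these products without loss in the number of packets. This is the central point of the paper.

\smallskip\noindent\textbf{Step 4.}
Step 3 requires $\Omega$ to lie in a region of controlled area and controlled amplitude. The Nikodym maximal function splits $M$ into $O(\log\lambda)$ such regions, in a way compatible with the long tubes.

\smallskip
Several ingredients have well-known origins. Propagation of smallness by subharmonicity is the basis of the Logvinenko--Sereda theorem; see \cite{Ko}. Complexified geodesics were used for eigenfunctions of analytic metrics by Zelditch \cite{Ze}. Our substitute for smooth metrics comes from the theory of Gaussian beams \cite{Ra}. The estimate in Step 3 is a velocity averaging lemma in the sense of \cite{GLPS}. Comparing consecutive scales after discarding large packets is in the spirit of Guth, Maldague and Wang \cite{GMW}. The maximal inequality is due to C\'ordoba \cite{Co} in the plane; see \cite{MSS} for variable coefficients.

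\section{Proof of Theorems \ref{thm:obs} and \ref{thm:decay}}

\subsection{Geometry of Tubes}

In proving Theorem \ref{thm:obs} we may pass to the orientation cover, so we assume that $M$ is oriented. We write $\rho=(z,\omega)$ for a point of the unit tangent bundle $SM$, and $\omega^\perp$ for the rotation of $\omega$ by $\pi/2$. The geodesic issued from $\rho$ is $\gamma_\rho$, the geodesic flow is $\varphi_s$, and the Gauss curvature is $K$.

We use three vector fields on $SM$. The field $X$ generates $\varphi_s$, the field $Y$ generates parallel transport in the direction $\omega^\perp$, and $V$ rotates $\omega$ towards $\omega^\perp$. All three preserve the measure $dz\,d\omega$. Let $J_1,J_2$ solve $J''+K(\gamma_\rho)J=0$, with $(J_1,J_1')(0)=(0,1)$ and $(J_2,J_2')(0)=(1,0)$. Then, for $b\in C^1(SM)$,
\begin{equation}\label{eq:jacobi}
\begin{aligned}
V(b\circ\varphi_s)&=J_1(s)\,(Yb)\circ\varphi_s+J_1'(s)\,(Vb)\circ\varphi_s,\\
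Y(b\circ\varphi_s)&=J_2(s)\,(Yb)\circ\varphi_s+J_2'(s)\,(Vb)\circ\varphi_s .
\end{aligned}
\end{equation}

Fix $y_0>0$ such that $10^5y_0$ is smaller than both $1$ and the injectivity radius, and $y_0^2\|K\|_\infty\le10^{-12}$. Put $L=\log\lambda$. To a length $y$ we always associate the width and the angle
\[
r=(y/\lambda)^{1/2},\qquad\theta=(\lambda y)^{-1/2},\qquad\text{so that}\quad r=y\theta,\quad\lambda r\theta=1 .
\]
The transversal gradient at this scale is $|\nabla_yb|=\theta|Vb|+r|Yb|$. By \eqref{eq:jacobi},
\begin{equation}\label{eq:gradflow}
|\nabla_y(b\circ\varphi_s)|\le C|\nabla_yb|\circ\varphi_s,\qquad|s|\le y\le y_0 .
\end{equation}

The \emph{tube} of length $y$ and width $R$ around $\gamma_\rho$ is the open $R$-neighborhood of $\gamma_\rho([-y,y])$. Define the Nikodym maximal function
\[
\cN f(z)=\sup_{\cT\ni z}\fint_\cT|f|,
\]
where $\cT$ runs over the tubes with $\lambda^{-1}\le R\le y\le100y_0$. We write $\cM$ for the Hardy--Littlewood maximal operator.

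We also need smooth tube averages. Let $\psi\ge0$ be a smooth radial function of integral one, supported in $\{|v|<2\}$ and positive on $\{|v|\le1\}$. Let $k$ be the density of $\sum_{i\ge1}2^{-i}U_i$, where the $U_i$ are independent and uniform on $[-1,1]$. This density is smooth, supported in $[-1,1]$, and positive in the interior. Set
\[
S_Rf(z)=\int_{T_zM}\psi(v)f(\exp_zRv)\,dv,\qquad
A_{y,R}f(\rho)=\int k(s)\,(S_Rf)(\gamma_\rho(ys))\,ds .
\]
When $R\le y$, the number $A_{y,R}f(\rho)$ is the integral of $f$ against a probability density bounded by $C/(yR)$. This density is supported in the tube of length $y$ and width $2R$ around $\gamma_\rho$. The choice of $k$ gives the identity
\begin{equation}\label{eq:mart}
A_{y,R}f=\fint_{|s|\le y/2}(A_{y/2,R}f)\circ\varphi_s\,ds .
\end{equation}

The next lemma is classical in substance and is proved in Appendix \ref{app}.

\begin{lem}\label{lem:tubes}
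For $0<y\le10^4y_0$ and $0<R'\le R\le10^4y_0$,
\begin{equation}\label{eq:avg}
\|A_{y,R}f-A_{y,R'}f\|^2+R^2\|YA_{y,R}f\|^2+\frac{R^2}{y^2}\|VA_{y,R}f\|^2\le C\frac Ry\|f\|^2 ,
\end{equation}
where the norms on the left are taken on $SM$. Moreover $\|\cN f\|\le CL^2\|f\|$.
\end{lem}

\subsection{Wave Packets}

Put $H=\Delta+\lambda^2$ and $\eta=L^{-\kappa}$, where $\kappa\ge4$ will be chosen later. We take $\lambda$ large in terms of all the other parameters. In particular $\lambda^{-1/2}\le\eta\le L^{-4}$. The constants $C,c$ never depend on $\kappa$, $\lambda$, $u$ or $a$, and in this subsection they depend only on $M$.

\begin{defn}
A \emph{quasimode} is a linear combination $u$ of eigenfunctions of $-\Delta$, with eigenvalues at most $4\lambda^2$, such that $\|u\|=1$ and $\|Hu\|\le\eta\lambda$.
\end{defn}

Fix a quasimode $u$, and define
\[
m=1+\cM u+(\eta\lambda)^{-1}\cM(Hu).
\]
The maximal theorem and Sobolev's inequality give
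\begin{equation}\label{eq:m}
\|m\|\le C,\qquad1\le m\le C\lambda^2 .
\end{equation}

\subsubsection{The transform and its majorant}

For $\rho=(z,\omega)$ and $v\in\R^2$, let $u_\rho(v)=u(\exp_z(v_1\omega+v_2\omega^\perp))$. Let $\chi$ be a radial cutoff, equal to one near $0$ and supported within half the injectivity radius. For $0<y\le100y_0$, put
\[
\br f=\frac1{2\pi r^2}\int_{\R^2}f(v)\,e^{-i\lambda v_1-|v|^2/2r^2}\chi(v)\,dv .
\]
Inside the brackets we write $u$ and $Hu$ for $u_\rho$ and $(Hu)_\rho$. Define the following functions of $(\rho,y)$:
\[
F=\br u,\qquad F'=\br{\partial_2u},\qquad F''=\br{\partial_2^2u},\qquad W=\theta^{-1}|F|^2 .
\]
The function $F$ extends continuously to $y=0$, with $F(\rho,0)=u(z)$.

Errors will be measured by
\[
G(\rho,y)=\lambda^{-1}+\sup_p\Big(|\br{p(v/r)u}|+(\eta\lambda)^{-1}|\br{p(v/r)Hu}|\Big),
\]
where $p$ runs over the functions with $|\partial^\beta p(w)|\le(1+|w|)^{10}$ for $|\beta|\le3$. Note that $|F|\le G$ and $y\partial_yF=O(G)$.

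\begin{lem}
We have
\begin{equation}\label{eq:G}
G\le Cm(z),\qquad G\le C/r,\qquad\text{and}\qquad\int_{SM}G^2\le C\theta\quad\text{if }y\ge\lambda^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The first bound is immediate, and the second follows from the Cauchy--Schwarz inequality. For the third, let $f_z(w)=u(\exp_zrw)\chi(rw)e^{-|w|^2/4}$ on $T_zM$. The Fourier transform of $p(w)e^{-|w|^2/4}$ is $O((1+|\xi|)^{-3})$. Hence, uniformly in $p$,
\[
|\br{p(v/r)u}|^2\le C\int|\hat f_z(\xi)|^2\,(1+|\xi-\omega/\theta|)^{-3}\,d\xi .
\]
The integral of the last factor in $\omega$ is $O(\theta)$, and $\int_M\|f_z\|^2dz\le C\|u\|^2$. The same argument applies to $Hu$.
\end{proof}

\subsubsection{Equations satisfied by the transform}

In the flat case, with $Hu=0$ and no cutoff, $F$ is equal to $e^{-\lambda y}u(z-iy\omega)$. The first two equations below are what remains of the Cauchy--Riemann equations on a curved surface.

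\begin{lem}\label{lem:eq}
For $0<y\le100y_0$,
\begin{equation}\label{eq:CR1}
(1-Ky^2)\,\partial_yF+(\lambda+iX)F-\tfrac12KyF=O(\eta G).
\end{equation}
If moreover $y\ge\lambda^{-1}$, then
\begin{gather}
(V+iyY)F=O(yrG),\label{eq:CR2}\\
\bar F\,\partial_yF=-\frac{|F|^2}{4y}+\mathcal J+O\Big(\frac{\theta G^2}y\Big),\qquad\text{where}\quad\mathcal J=\frac i{4\lambda y}(V-iyY)(\bar FF').\label{eq:div}
\end{gather}
\end{lem}

\begin{proof}
Let $\Delta_0=\partial_1^2+\partial_2^2$ and $K=K(z)$. Acting on $u_\rho(v)$, we have
\begin{align*}
\Delta&=\Delta_0+\tfrac K3(v_2^2\partial_1^2-2v_1v_2\partial_1\partial_2+v_1^2\partial_2^2)+O(|v|^3)\partial^2+O(|v|)\partial,\\
X&=\partial_1-\tfrac K3(v_2^2\partial_1-v_1v_2\partial_2)+O(|v|^3)\partial,\\
Y&=\partial_2-\tfrac K3(v_1^2\partial_2-v_1v_2\partial_1)+O(|v|^3)\partial,\\
V&=v_1\partial_2-v_2\partial_1 ,
\end{align*}
with smooth coefficients. The first line is the usual expansion in normal coordinates. For the second and third, transporting the center in a direction $e$ moves $\exp_zv$ along a Jacobi field. In normal coordinates, this field is obtained from $e$ by multiplying its component orthogonal to $v$ by
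\[
|v|\,J_2(|v|)/J_1(|v|)=1-K|v|^2/3+O(|v|^3).
\]

Put $D=\lambda+i\partial_1$, so that $\Delta_0+\lambda^2=\partial_2^2-D^2+2\lambda D$. We integrate by parts freely inside the brackets. Terms where a derivative falls on $\chi$ carry a factor $e^{-c/r^2}$. They are absorbed by the errors, since $G\ge\lambda^{-1}$, and we omit them. Thus
\[
\br{v_2f}=r^2\br{\partial_2f},\qquad\br{v_1f}=-ir^2\br{Df}.
\]
In a bracket containing $u$, each $\partial_2$ or $D$ costs a factor $1/r$, each $\partial_1$ costs $\lambda+1/r$, and each power of $v$ gains $r$, relative to $G$. Since the Gaussian solves a heat equation in $y$,
\begin{equation}\label{eq:heat}
\partial_yF=\frac1{2\lambda}\br{(\partial_2^2-D^2)u}=\frac1{2\lambda}\br{(\Delta_0+\lambda^2)u}-\br{Du}.
\end{equation}

Suppose first that $y\le\lambda^{-1}$, so that $r\le\lambda^{-1}$. Then
\[
\br{(\Delta_0+\lambda^2)u}=O(\eta\lambda G),\qquad(\lambda+iX)F=\br{Du}+O(rG).
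\]
The terms of \eqref{eq:CR1} containing $K$ are $O(yG)$. So \eqref{eq:CR1} follows from \eqref{eq:heat}.

From now on $y\ge\lambda^{-1}$. We have $1/r\le\lambda$ and $\lambda r^3\le r\le\eta$. For $p\in\{1,v_1/r,v_2/r\}$, the expansion of $\Delta$ gives
\begin{equation}\label{eq:helm}
\br{p(\Delta_0+\lambda^2)u}=\tfrac13K\lambda^2\br{pv_2^2u}+O(\eta\lambda G)=O(\lambda G).
\end{equation}
Solving for the term $2\lambda D$, we find $\br{pDu}=O(G/y)$. With $p=v_1/r$ and $p=v_2/r$, this yields
\[
\br{D^2u}=O(\lambda\theta G/y),\qquad\br{v_1v_2u}=O(rG/\lambda).
\]
The first of these bounds and \eqref{eq:heat} give
\begin{equation}\label{eq:dy}
\partial_yF=\frac{F''}{2\lambda}+O(\theta G/y).
\end{equation}

Let $\Theta=\lambda\br{v_2^2u}=yF+yr^2F''$. By \eqref{eq:dy}, $\Theta=yF+2y^2\partial_yF+O(rG)$. The expansion of $X$ gives
\[
(\lambda+iX)F=\br{Du}+\tfrac K3\Theta+O(rG).
\]
Adding this to \eqref{eq:heat} and using \eqref{eq:helm}, we obtain
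\[
\partial_yF+(\lambda+iX)F=\tfrac K2\Theta+O(\eta G),
\]
which is \eqref{eq:CR1}.

The Gaussian is radial, so $VF=-i\lambda\br{v_2u}=-iyF'$. The expansion of $Y$ gives
\[
YF=F'+\tfrac{i}{3}K\lambda\br{v_1v_2u}+O(rG)=F'+O(rG).
\]
This proves \eqref{eq:CR2}. Starting from $F'=r^{-2}\br{v_2u}=O(G/r)$, the same computations give
\[
VF'=-r^{-2}\br{v_1u}-i\lambda r^{-2}\br{v_2^2u}=-i\lambda F-iyF''+O(G/r),\qquad YF'=F''+O(\lambda rG).
\]
Together with the complex conjugate of \eqref{eq:CR2}, this shows that
\[
(V-iyY)(\bar FF')=-i\lambda|F|^2-2iy\bar FF''+O(G^2/r).
\]
Now \eqref{eq:div} follows from \eqref{eq:dy}.
\end{proof}

\subsubsection{Conservation laws}

It matters in the next lemma that the main term contains $F$ itself, and not only its majorant.

\begin{lem}\label{lem:flux}
Let $b:SM\to[0,1]$ be Lipschitz, and let $\lambda^{-1}\le y\le y_0$. Then
\[
y\Big|\int_{SM}b\,\partial_yW\Big|+y\Big|\int_{SM}(Xb)\,W\Big|\le\frac C\theta\int_{SM}|\nabla_yb|\,|F|\,G+C(\theta+\eta).
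\]
\end{lem}

\begin{proof}
Since $\theta^{-1}=(\lambda y)^{1/2}$, equation \eqref{eq:div} gives
\[
\partial_yW=2\theta^{-1}\Re\mathcal J+O(G^2/y).
\]
By \eqref{eq:CR1} and \eqref{eq:div},
\[
XW=2\theta^{-1}\Im\big(\bar F(\lambda+iX)F\big)=-2\theta^{-1}(1-Ky^2)\Im\mathcal J+O\big((y^{-1}+\eta\theta^{-1})G^2\big).
\]
Multiply by $yb$ and integrate. By \eqref{eq:G}, the error terms contribute $O(\theta+\eta)$. In the terms containing $\mathcal J$, integrate $V-iyY$ by parts. We have $|F'|\le CG/r=C\lambda\theta G$ and $\theta|(V-iyY)b|\le|\nabla_yb|$. Hence the derivative of $b$ produces the main term. The derivative of $1-Ky^2$ contributes $O(\theta)$.
\end{proof}

\begin{cor}\label{cor:mass}
For large $\lambda$, the function $W_0=W(\cdot,y_0)$ satisfies $1\le\int_{SM}W_0\le2$.
\end{cor}

\begin{proof}
Fix a large number $\ell$, and take $y=\ell^2/\lambda$. In a local frame, $u\mapsto F(\cdot,\omega,y)$ is a semiclassical pseudodifferential operator with parameter $1/\lambda$ and principal symbol $e^{-\ell^2|\xi-\omega|^2/2}$. Since $\|\lambda^{-2}Hu\|\le\lambda^{-1}$, the symbolic calculus \cite{Zw} gives
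\[
\int_{SM}W(\cdot,\ell^2/\lambda)=\ell\int_{-\pi}^{\pi}e^{-2\ell^2(1-\cos\phi)}\,d\phi+o(1)\qquad(\lambda\to\infty),
\]
uniformly in $u$. The main term tends to $\sqrt\pi$ as $\ell\to\infty$. By Lemma \ref{lem:flux} with $b=1$, the integral of $W$ changes by $O(\ell^{-1}+\eta L)$ between $y=\ell^2/\lambda$ and $y=y_0$.
\end{proof}

\subsection{Reduction to a Lower Bound for Quasimodes}

Let $\Gamma\ge1$ be a constant. Put
\[
y_j=2^{-j}y_0,\qquad A_j=A_{y_j,\Gamma r_j},\qquad0\le j\le J,
\]
where $r_j,\theta_j$ are the width and angle associated with $y_j$, and $J$ is the largest integer with $\theta_J\le L^{-2}$. Then $J\le CL$, $\theta_J\ge L^{-2}/2$, and $\sum_j\theta_j\le CL^{-2}$.

\begin{defn}
The \emph{classical density} of $u$ is the function $\sigma\ge0$ on $M$ defined by
\[
\int_Mf\sigma=\int_{SM}(A_0f)\,W_0\qquad\text{for all bounded measurable }f .
\]
\end{defn}

Thus $\sigma$ is a superposition of long tubes, added with no interference, and $1\le\int\sigma\le2$. The following proposition does not involve the damping.

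\begin{prop}\label{prop:lower}
For every $\Gamma\ge1$ and $0<\delta<1$ there is $\kappa\ge4$ such that, for large $\lambda$, every quasimode satisfies
\[
\int_{\{|u|^2\le\eta\sigma\}}\sigma\le7\delta,\qquad\eta=(\log\lambda)^{-\kappa}.
\]
\end{prop}

We prove it in Section \ref{sec:lower}. The control condition is used only in the next lemma.

\begin{lem}\label{lem:gcc}
There are $\Gamma\ge1$ and $c_1>0$, depending only on $M,T,c_0$, such that \eqref{eq:tc} implies $\int_Ma\sigma\ge c_1$ for large $\lambda$.
\end{lem}

\begin{proof}
Let $R=\Gamma r_0=\Gamma y_0^{1/2}\lambda^{-1/2}$. Constants in this proof do not depend on $\Gamma$. Fix $\rho$, and average \eqref{eq:tc} over the geodesics $\gamma_{\rho'}$, where $\rho'$ is uniformly distributed in the ball of radius $R/C_T$ around $\rho$. For $C_T$ large and $0\le t\le T$, the point $\gamma_{\rho'}(t)$ is distributed in $B(\gamma_\rho(t),R/2)$ with density $O(R^{-2})$. If $\Gamma$ is so large that $\lambda^{-1/2}\le R/2$, it follows that
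\[
\int_0^T(S_Ra)(\gamma_\rho(t))\,dt\ge c .
\]
So $b=A_0a$ satisfies $\int_{-y_0}^{T+y_0}b\circ\varphi_s\,ds\ge c$ everywhere on $SM$.

Since $|dS_Ra|\le C/R$, formula \eqref{eq:jacobi} gives $|\nabla_{y_0}(b\circ\varphi_s)|\le C/\Gamma$ for $|s|\le T+y_0$. By Lemma \ref{lem:flux} and \eqref{eq:G},
\[
\Big|\frac d{ds}\int_{SM}(b\circ\varphi_s)W_0\Big|\le C(\Gamma^{-1}+\theta_0+\eta)
\]
for these values of $s$. With Corollary \ref{cor:mass}, we obtain
\[
c\le(T+2y_0)\int_{SM}bW_0+C(\Gamma^{-1}+\theta_0+\eta).
\]
As $\int bW_0=\int a\sigma$, it suffices to take $\Gamma$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Take $\Gamma$ and $c_1$ from Lemma \ref{lem:gcc}, and apply Proposition \ref{prop:lower} with $\delta=c_1/14$. Every quasimode then satisfies
\[
\int_Ma|u|^2\ge\eta\int_{\{|u|^2>\eta\sigma\}}a\sigma\ge\eta c_1/2 .
\]
Given $u\in H^2(M)$, let $u'$ be its projection on the eigenvalues at most $4\lambda^2$. Then $\|u-u'\|\le\lambda^{-2}\|Hu\|$ and $\|Hu'\|\le\|Hu\|$. Either $\|u'\|\le(\eta\lambda)^{-1}\|Hu'\|$, or $u'/\|u'\|$ is a quasimode, in which case $\|u'\|\le C\eta^{-1/2}\|a^{1/2}u'\|$. In both cases \eqref{eq:obs} follows.
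\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $\epsilon=\lambda^{-1/2}/2$. Each point of $\cT_{\gamma,\epsilon}$ lies in $B(\gamma(t),2\epsilon)$ for a set of times $t\in[0,T]$ of length at least $\epsilon$, and $|\cT_{\gamma,\epsilon}|\ge c\epsilon$. Hence GGCC implies \eqref{eq:tc} for $a/\|a\|_\infty$ and all large $\lambda$, with a fixed $c_0$.

If $(-H+i\lambda a)u=f$, then
\[
\lambda\|a^{1/2}u\|^2\le\|f\|\|u\|,\qquad\|Hu\|\le\|f\|+C\lambda\|a^{1/2}u\| .
\]
By \eqref{eq:obs}, $\|u\|\le CL^{2\kappa}\lambda^{-1}\|f\|$. The operator is Fredholm of index zero, so this proves \eqref{eq:res}.

Let $\mathcal A$ be the generator of \eqref{eq:dw} on the energy space modulo constants. It has no imaginary spectrum, because $a\not\equiv0$ and nodal sets of eigenfunctions have measure zero. By \eqref{eq:res} and the standard comparison of the two resolvents \cite[Lemma 4.6]{AL}, we have $\|(i\tau-\mathcal A)^{-1}\|\le N(|\tau|)$ for real $\tau$, with $N(\tau)=C\log^{2\kappa}(2+\tau)$. The theorem of Batty and Duyckaerts \cite[Theorem 1.5]{BD} states that, for large $t$,
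\[
\|e^{t\mathcal A}\mathcal A^{-1}\|\le\frac C{N_{\log}^{-1}(t/C)},\qquad N_{\log}(\tau)=N(\tau)\big(\log(1+N(\tau))+\log(1+\tau)\big).
\]
Here $N_{\log}(\tau)\le C\log^{2\kappa+1}(2+\tau)$, which gives \eqref{eq:decay} for $s\ge1$. Interpolation with $E(u,t)\le E(u,0)$ gives the case $0<s<1$.
\end{proof}

\subsection{Proof of the Lower Bound}\label{sec:lower}

We fix $\Gamma$ and $\delta$, and constants may now depend on them. For $\Lambda\ge1$, we say that a measurable set $\Omega\subset M$ is \emph{dark at level $\Lambda$} if
\[
|u|\le\eta^{1/2}\Lambda\qquad\text{and}\qquad\cN m\le\Lambda\qquad\text{on }\Omega .
\]

\subsubsection{Propagation of smallness}

We use Jensen's inequality in the following form. Suppose that $\log|h(\zeta_0)|\le\int\log|h|\,d\varpi$ for a probability measure $\varpi$, and that $\int|h|\,d\varpi\le C\Lambda$. Suppose also that $|h|\le\epsilon\Lambda$, with $\epsilon\le1$, on a set of $\varpi$-measure at least $c$. Then
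\begin{equation}\label{eq:jensen}
|h(\zeta_0)|\le e^C\epsilon^c\Lambda .
\end{equation}
Indeed, $\log(|h|/\Lambda)$ is at most $\log\epsilon$ on that set, and at most $|h|/\Lambda$ elsewhere.

\begin{lem}[Along a geodesic]\label{lem:long}
Let $\lambda^{-1}\le y\le y_0$, $y\le y'\le3y$ and $\rho\in SM$. Put $\bar m=\fint_{|t|\le30y}m(\gamma_\rho(t))\,dt$. Then $|F(\rho,y')|\le C\bar m$.

Suppose moreover that $\bar m\le C_1\Lambda$, and that $|u(\gamma_\rho(t))|\le\eta^{1/2}\Lambda$ on a subset of $[-4y,4y]$ of length at least $y/C_1$. Then
\[
|F(\rho,y')|\le C\eta^{\nu_1}\Lambda,
\]
where $C$ and $\nu_1\in(0,1)$ depend only on $M$ and $C_1$.
\end{lem}

\begin{proof}
On the rectangle $|t|\le30y$, $0\le\tau\le30y$, define
\[
q=J_2(t)-i\tau J_2'(t),\qquad\zeta=\frac{J_1(t)-i\tau J_1'(t)}q,\qquad h=q^{1/2}e^{-i\lambda t}F(\varphi_t\rho,\tau).
\]
Let $K=K(\gamma_\rho(t))$ and $\mathcal L=(1-K\tau^2)\partial_\tau+i\partial_t$. The Jacobi equation gives
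\[
\partial_t\zeta=\frac{1-K\tau^2}{q^2},\qquad\partial_\tau\zeta=-\frac i{q^2},\qquad\mathcal L\zeta=0,\qquad\mathcal Lq=-K\tau q .
\]
By the choice of $y_0$, the function $q$ is close to one, and $\zeta$ is a coordinate which is $C^1$-close to $t-i\tau$. It is real when $\tau=0$, and $\zeta(0,y')=-iy'$. From \eqref{eq:CR1} and \eqref{eq:G},
\[
|h|\le Cm(\gamma_\rho(t)),\qquad|\partial_{\bar\zeta}h|\le C|\mathcal Lh|\le C\eta\,m(\gamma_\rho(t)).
\]

Let $\mathcal D$ be the triangle with vertices $\pm20y$ and $-20iy$ in the $\zeta$-plane. Let $w$ be the Cauchy transform of $1_{\mathcal D}\,\partial_{\bar\zeta}h$. It is continuous, and on $\overline{\mathcal D}$ it satisfies
\[
|w|\le C\eta\int_{|t'|\le30y}m(\gamma_\rho(t'))\log\frac{Cy}{|t-t'|}\,dt'\le C\eta L\,\bar m\le C\eta^{1/2}\bar m .
\]
For the middle inequality, split the integral at $|t-t'|=y\lambda^{-3}$ and use \eqref{eq:m}. The function $h-w$ is holomorphic in $\mathcal D$ and continuous up to the boundary.

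Let $\varpi$ be the harmonic measure of $\mathcal D$ at $-iy'$. Its density with respect to arclength is at most $C/y$ on $\partial\mathcal D$, and at least $c/y$ on $[-5y,5y]$. On each side of the triangle, $t$ is a parameter comparable to arclength. Therefore $\int|h-w|\,d\varpi\le C\bar m$, which proves the first assertion.

Under the additional hypotheses, $|h-w|\le C\eta^{1/2}\Lambda$ on a part of the base of harmonic measure at least $c$, since $|h|\le C|u|$ on the base. We conclude by \eqref{eq:jensen}.
\end{proof}

\begin{prop}[In a tube]\label{prop:small}
There is $\nu>0$, depending only on $M,\Gamma,\delta$, with the following property. If $\Omega$ is dark at level $\Lambda$ and $A_j1_\Omega(\rho)\ge\delta$, then
\[
|F(\varphi_s\rho,y')|\le C\eta^\nu\Lambda\qquad\text{for }|s|\le y_j,\quad y_j\le y'\le2y_j .
\]
\end{prop}

\begin{proof}
Write $y,r,\theta$ for $y_j,r_j,\theta_j$, and recall that $\theta\le L^{-2}$. Let $\cT$ be the tube of length $y$ and width $2\Gamma r$ around $\gamma_\rho$. The hypothesis gives $|\Omega\cap\cT|\ge c\,yr$.

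Let $B$ be a large constant depending on $\Gamma$. On the disc $\mathcal B=\{x^2+\xi^2\le4B^2r^2\}$, define
\[
\phi=\arctan(\xi/y'),\qquad y(\phi)=y'/\cos\phi,\qquad\rho_{x,\phi}=e^{\phi V}e^{xY}\varphi_s\rho .
\]
Then $|\phi|\le C\theta$ and $y(\phi)\in[y,3y]$. Let $\gamma_{x,\phi}$ be the geodesic issued from $\rho_{x,\phi}$. For fixed $\phi$, the map $(x,t)\mapsto\gamma_{x,\phi}(t)$ is injective, with Jacobian comparable to one, for $|x|\le2Br$ and $|t|\le30y$.

Its image lies in a tube of length $40y$ and width $Cr$ which contains $\cT$. This tube contains a point of $\Omega$, so the average of $m$ over it is at most $\Lambda$. Hence the averages $\bar m(x,\phi)$ of Lemma \ref{lem:long} along $\gamma_{x,\phi}$ satisfy
\begin{equation}\label{eq:mbar}
\fint_{\mathcal B}\bar m\le C\Lambda .
\end{equation}

If $B$ is large and $|\phi|\le\theta$, the image of $\{|x|\le Br,\ |t|\le4y\}$ contains $\cT$. By Fubini's theorem, for a fixed proportion of the points of $\mathcal B$, the geodesic $\gamma_{x,\phi}$ spends time at least $cy$ in $\Omega$ during $[-4y,4y]$. By \eqref{eq:mbar}, at least half of these points also satisfy $\bar m\le C\Lambda$.

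Now consider
\[
\tilde F(x,\xi)=e^{\lambda(y(\phi)-y')}F(\rho_{x,\phi},y(\phi)).
\]
The exponential factor is bounded, since $\lambda y\theta^2=1$. Lemma \ref{lem:long} gives $\fint_{\mathcal B}|\tilde F|\le C\Lambda$. It also gives $|\tilde F|\le C\eta^{\nu_1}\Lambda$ on a fixed proportion of $\mathcal B$.

We check that $\tilde F$ is almost holomorphic in $x-i\xi$. On the family $(\rho_{x,\phi},y(\phi))$ we have
\[
\partial_x=\cos\phi\,Y+\sin\phi\,X,\qquad\partial_\phi=V+y(\phi)\tan\phi\,\partial_y .
\]
By \eqref{eq:CR1}, $(\partial_y+\lambda+iX)F=O((y+\eta)G)$. Together with \eqref{eq:CR2}, this gives
\[
\partial_\phi\tilde F=-\frac{iy'}{\cos^2\phi}\,\partial_x\tilde F+O\big(yr+y\theta(y+\eta)\big)G .
\]
In other words, $(\partial_\xi+i\partial_x)\tilde F=O((r+\theta\eta)G)$. As $G\le C/r$, the Cauchy transform of this error over $\mathcal B$ is $O(r+\theta\eta)=O(\eta)$.

Thus $\tilde F=h+O(\eta)$, with $h$ holomorphic in $x-i\xi$. Apply \eqref{eq:jensen} to $h$ at the center of $\mathcal B$, with the normalized area measure. Since $\Lambda\ge1$ and $\tilde F(0,0)=F(\varphi_s\rho,y')$, the result follows.
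\end{proof}

\subsubsection{Iteration over the scales}

\begin{prop}\label{prop:iter}
If $\Omega$ is dark at level $\Lambda$, then
\[
\int_{SM}(A_01_\Omega-\delta)_+\,W_0\le C\big(L\eta^\nu\Lambda|\Omega|^{1/2}+L^2\eta^{2\nu}\Lambda^2|\Omega|+L^{-2}\big).
\]
\end{prop}

\begin{proof}
Put
\[
g_j=A_j1_\Omega,\qquad b_j=(g_j-\delta)_+,\qquad W_j=W(\cdot,y_j),\qquad I_j=\int_{SM}b_jW_j .
\]
We claim that, for $0\le j<J$,
\begin{equation}\label{eq:step}
I_j\le I_{j+1}+C\eta^\nu\Lambda|\Omega|^{1/2}+C(\theta_j+\eta).
\end{equation}

By \eqref{eq:mart},
\[
g_j=\fint_{|s|\le y_{j+1}}g_{j+1}\circ\varphi_s\,ds+e_j,\qquad e_j=(A_{y_j,\Gamma r_j}-A_{y_j,\Gamma r_{j+1}})1_\Omega .
\]
Lemma \ref{lem:tubes} gives
\begin{equation}\label{eq:L2}
\|e_j\|^2+\big\||\nabla_yb_{j+1}|\big\|^2\le C\theta_j|\Omega|\qquad\text{for }y_{j+1}\le y\le y_j .
\end{equation}
The function $t\mapsto(t-\delta)_+$ is convex and $1$-Lipschitz, and $b_j$ vanishes where $g_j\le\delta$. Hence
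\begin{equation}\label{eq:convex}
b_j\le\fint_{|s|\le y_{j+1}}b_{j+1}\circ\varphi_s\,ds+|e_j|\,1_{\{g_j>\delta\}} .
\end{equation}
We integrate \eqref{eq:convex} against $W_j$ and estimate three contributions.

\smallskip\noindent\emph{The term $e_j$.}
On $\{g_j>\delta\}$, Proposition \ref{prop:small} gives $|F(\cdot,y_j)|\le C\eta^\nu\Lambda$. By \eqref{eq:L2} and \eqref{eq:G},
\[
\int_{\{g_j>\delta\}}|e_j|W_j\le C\theta_j^{-1}\eta^\nu\Lambda\,\|e_j\|\,\|G(\cdot,y_j)\|\le C\eta^\nu\Lambda|\Omega|^{1/2}.
\]

\smallskip\noindent\emph{Motion along the flow.}
Let $|s|\le y_{j+1}$ and $b=b_{j+1}\circ\varphi_s$. Proposition \ref{prop:small}, with index $j+1$, gives $|F(\cdot,y)|\le C\eta^\nu\Lambda$ on the support of $b$, for all $y\in[y_{j+1},y_j]$. By \eqref{eq:gradflow}, \eqref{eq:L2} and \eqref{eq:G}, for these values of $y$,
\begin{equation}\label{eq:key}
\frac1\theta\int_{SM}|\nabla_yb|\,|F|\,G\le\frac C{\theta_j}\,\eta^\nu\Lambda\,(\theta_j|\Omega|)^{1/2}\,\theta_j^{1/2}=C\eta^\nu\Lambda|\Omega|^{1/2}.
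\end{equation}
Note that the powers of $\theta_j$ cancel. Since $\partial_sb=Xb$, integrating Lemma \ref{lem:flux} in $s$ shows that
\[
\Big|\int_{SM}(b_{j+1}\circ\varphi_s-b_{j+1})W_j\Big|\le C\eta^\nu\Lambda|\Omega|^{1/2}+C(\theta_j+\eta).
\]

\smallskip\noindent\emph{Change of scale.}
Take $s=0$ in \eqref{eq:key}, and integrate Lemma \ref{lem:flux} over $y\in[y_{j+1},y_j]$. This gives the same bound for $\big|\int b_{j+1}(W_j-W_{j+1})\big|$. The claim \eqref{eq:step} follows.

\smallskip
At the last scale, Proposition \ref{prop:small} gives directly
\[
I_J\le C\theta_J^{-1}\eta^{2\nu}\Lambda^2\int_{SM}g_J\le CL^2\eta^{2\nu}\Lambda^2|\Omega| .
\]
It remains to sum \eqref{eq:step}, using $J\le CL$, $\sum_j\theta_j\le CL^{-2}$ and $\eta\le L^{-4}$.
\end{proof}

\subsubsection{Decomposition into levels}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\kappa=\max(4,7/\nu)$, and put
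\[
U=\{|u|^2\le\eta\sigma\},\qquad\mu=\sigma^{1/2}+\cN m\ge1 .
\]
By \eqref{eq:m} and Lemma \ref{lem:tubes}, $\|\mu\|\le CL^2$ and $\|\cN\mu\|\le CL^4$.

Let $\cT_\rho$ be the tube of length $y_0$ and width $2\Gamma r_0$ around $\gamma_\rho$. There is $c_2>0$ such that
\begin{equation}\label{eq:ontube}
\cN\mu\ge c_2\,A_0\mu(\rho)\qquad\text{on }\cT_\rho,\quad\text{for every }\rho .
\end{equation}
For dyadic $\Lambda\ge1$, define
\[
\Omega_\Lambda=U\cap\{\mu\le\Lambda\}\cap\{\cN\mu\ge c_2\delta\Lambda/2\}.
\]
This set is dark at level $\Lambda$. By Chebyshev's inequality, $\Lambda|\Omega_\Lambda|^{1/2}\le CL^4$. As $\eta^\nu\le L^{-7}$, Proposition \ref{prop:iter} gives
\begin{equation}\label{eq:level}
\int_{SM}(A_01_{\Omega_\Lambda}-\delta)_+\,W_0\le CL^{-2}.
\end{equation}

Suppose that $A_01_U(\rho)\ge3\delta$. Choose the dyadic number $\Lambda$ with
\[
\Lambda/2<\delta^{-1}A_0\mu(\rho)\le\Lambda .
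\]
Since $1\le A_0\mu(\rho)\le C|\cT_\rho|^{-1/2}\|\mu\|$, we have $1\le\Lambda\le\lambda$. By Markov's inequality, $A_01_{\{\mu>\Lambda\}}(\rho)\le\delta$. By \eqref{eq:ontube}, the last condition in the definition of $\Omega_\Lambda$ holds on all of $\cT_\rho$. Therefore $A_01_{\Omega_\Lambda}(\rho)\ge2\delta$.

Since $A_01_U\le1$, we have shown that, everywhere on $SM$,
\[
A_01_U\le3\delta+\delta^{-1}\sum_{\substack{1\le\Lambda\le\lambda\\\Lambda\text{ dyadic}}}(A_01_{\Omega_\Lambda}-\delta)_+ .
\]
The sum has $O(L)$ terms. Integrating against $W_0$, and using Corollary \ref{cor:mass} and \eqref{eq:level}, we find
\[
\int_U\sigma\le6\delta+CL^{-1}\le7\delta
\]
for large $\lambda$.
\end{proof}

\appendix

\section{Averages over Geodesic Tubes}\label{app}

We prove Lemma \ref{lem:tubes}. Let $q(\rho,s)$ range over a bounded set of smooth functions supported in $|s|\le1$, and put
\[
If(\rho)=\int q(\rho,s)f(\gamma_\rho(ys))\,ds .
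\]
The invariance of the measure under the geodesic flow gives
\[
I^*If(z)=\int_{S_zM}\int_\R\tilde q(z,\omega,t)\,f(\exp_z(yt\omega))\,dt\,d\omega ,
\]
with $\tilde q$ uniformly smooth and supported in $|t|\le2$. An operator of this form, on a scale below the injectivity radius, is pseudodifferential of order $-1$; see \cite{FSU}. We apply this fact to the metrics $y^{-2}g$, which have uniformly bounded geometry. We obtain
\begin{equation}\label{eq:xray}
\|If\|^2\le C\|(1-y^2\Delta)^{-1/4}f\|^2\le Cy^{-1}\|f\|_{H^{-1/2}}^2 .
\end{equation}

The usual bounds for mollifiers, obtained by interpolation and duality, are
\[
\|S_Rf\|_{H^{1/2}}\le CR^{-1/2}\|f\|,\qquad\|S_Rf-f\|_{H^{-1/2}}\le CR^{1/2}\|f\| .
\]
The second bound and \eqref{eq:xray} control the first term of \eqref{eq:avg}. For the other two terms, \eqref{eq:jacobi} gives
\[
YA_{y,R}f=\int k(s)J_2(ys)\,dS_Rf\big(\dot\gamma_\rho(ys)^\perp\big)\,ds,
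\]
and the same formula for $y^{-1}VA_{y,R}f$, with $J_1(ys)/y$ in place of $J_2(ys)$. Both are finite sums of operators $I$ applied to first derivatives of $S_Rf$. By \eqref{eq:xray}, their squared norms are at most $C(yR)^{-1}\|f\|^2$. This proves \eqref{eq:avg}.

For the maximal inequality, let $f\ge0$ and $h=A_{y,R}f-A_{y,2R}f$, with $R\le y$. Sobolev's inequality on the circle and \eqref{eq:avg} give
\[
\int_M\sup_\omega|h|^2\,dz\le C\big(\|h\|^2+\|h\|\,\|Vh\|\big)\le C\|f\|^2 .
\]
When $R\ge y$ we have $A_{y,R}f\le C\cM f$. Summing a telescoping series with $O(L)$ terms, we get
\[
\big\|\sup_\omega A_{y,R}f\big\|\le CL\|f\|\qquad\text{for }R\ge\lambda^{-1}.
\]
Finally, the average of $f$ over a tube containing $z$ is at most $CA_{y,R}f(z,\omega)$. Here $\omega$ is a suitable direction, and $y,R$ are dyadic numbers comparable to the length and width of the tube. There are $O(L^2)$ such pairs $(y,R)$, so $\|\cN f\|^2\le CL^4\|f\|^2$. \qed

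\end{document}
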